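\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\title[Quadratic forms with sign coefficients]{Quadratic forms with sign coefficients below the spectral bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\Laws}{\mathcal{P}}
\newcommand{\Net}{\mathcal{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[Th]{Remark}

\begin{document}

\begin{abstract}
Let $M_N$ be the smallest possible supremum norm, on the discrete cube, of a quadratic form $\sum_{i<j}a_{ij}x_ix_j$ in $N$ variables with coefficients $\pm1$. Conference matrices give $M_N\le(1/2+o(1))N^{3/2}$, and the operator norm cannot give a better constant. We prove that $1/2$ is not optimal: $\limsup M_N/N^{3/2}\le0.492$. Our matrices are moreover asymptotically orthogonal. They come from a random recursive construction, which we analyse by comparing averages over signed permutations with rank one spherical integrals.
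\end{abstract}

\maketitle

\section*{Introduction}

This article concerns the behaviour, for large $N$, of
$$M_N=\min_{a_{ij}=\pm1}\ \max_{x\in\{-1,1\}^N}\Big|\sum_{1\le i<j\le N}a_{ij}x_ix_j\Big|.$$
This number measures how far an Ising model on the complete graph can be frustrated for both signs of the Hamiltonian. It also governs how evenly a graph can meet all the cuts of its vertex set.

That $M_N$ has order $N^{3/2}$ goes back to Erd\H os and Spencer \cite{ES}; see Kalai and Schulman \cite{KS} for general multilinear polynomials. The constant is unknown, and Ivanisvili \cite{Iv} has asked whether $M_N/N^{3/2}$ converges. There is a natural candidate for the limit. If $A=(a_{ij})$ is symmetric with zero diagonal, the form is bounded by $\frac N2\|A\|_{\op}$. One always has $\|A\|_{\op}\ge\sqrt{N-1}$, with equality for conference matrices. Paley's construction \cite{Pa} therefore gives
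\begin{equation}\label{spectral}
M_N\le\Big(\frac12+o(1)\Big)N^{3/2},
\end{equation}
and this argument cannot be improved. The asymptotic constant $1$ obtained by Pellegrino and Raposo \cite{PR} in the multilinear Kahane--Salem--Zygmund inequality has the same spectral origin. Reis and Song \cite{RS} recently passed the analogous barrier in Spencer's discrepancy problem, by resampling a very small fraction of the columns of a Hadamard matrix.

We show that the constant in \eqref{spectral} is not the right one:
\begin{equation}\label{intro}
\limsup_{N\to\infty}\frac{M_N}{N^{3/2}}\le0.492.
\end{equation}
This bound is reached by matrices with $\|A\|_{\op}=(1+o(1))\sqrt N$. We do not decide whether the limit exists.

To see why \eqref{intro} is plausible, replace $A/\sqrt N$ by the reflection in a uniform random subspace of dimension $N/2$. This is the random orthogonal model of Marinari, Parisi and Ritort \cite{MPR}. A rank one spherical integral and a union bound then give the constant $\sqrt{15}/8=0.4841\ldots$; the bilinear version of this computation appears in \cite{GLPV}. The task is to keep enough of this randomness while all entries have the same modulus. We run Sylvester's recursion with independent signed permutations at every step. Each vector of the cube then splits, at some step, into a part with Gaussian empirical law and a sparse part. The first part behaves like a uniform point on a sphere. The second one cannot be avoided, because the rows of a Hadamard matrix are themselves sign vectors. We control it by joining very long Hadamard blocks to short ones along a quasi-random tournament, which turns every sufficiently sparse vector into a field with an approximately infinitely divisible empirical law.

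We know of no published improvement of \eqref{spectral}. We do recall unrefereed online notes on Ivanisvili's question which announce a constant near $0.4936$. We have no reference for them and have not checked them. As we remember it, they weave together truncated Hadamard matrices produced by a randomized Sylvester recursion, a procedure which gives up asymptotic orthogonality. The idea of using that recursion to force Gaussian empirical laws should be credited to those notes; we use none of their statements. Weaving itself is due to Craigen \cite{Cr}. In Lemma \ref{sphere}, we realize a uniform point of a sphere by a Gaussian vector and restrict to a likely event which is independent of the variable being integrated. This device comes from the work of Guionnet and Ma\"\i da \cite{GM} and of Benaych-Georges \cite{BG} on spherical integrals.

Section \ref{main} contains the statement of Theorem \ref{thm} and some comments. Section \ref{prelim} defines the random matrices and establishes the two properties of them that we need. The theorem is proved in Section \ref{proof}.

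\section{Main result}\label{main}

\subsection{Statement}
Call \emph{Seidel matrix} a symmetric matrix with zero diagonal and all other entries equal to $\pm1$. For such a matrix $A$, set $Q_A(x)=\sum_{i<j}a_{ij}x_ix_j$.

\begin{Th}\label{thm}
There are Seidel matrices $A_N$ of size $N\times N$, $N\ge2$, such that, as $N$ tends to infinity,
$$\|A_N\|_{\op}=(1+o(1))\sqrt N\qquad\text{and}\qquad\max_{x\in\{-1,1\}^N}|Q_{A_N}(x)|\le(0.492+o(1))N^{3/2}.$$
\end{Th}

\begin{rmq}
Since $A_N$ has trace zero and $A_N^2$ has trace $N(N-1)$, the spectral law of $A_N/\sqrt N$ tends to $\frac12(\delta_{-1}+\delta_1)$, which is that of a normalized conference matrix. The gain comes from the position of the eigenspaces with respect to the cube.
\end{rmq}

\subsection{Consequences for cuts and for codes}

\begin{cor}
There are graphs on $N$ vertices in which, for every set $S$ of vertices, the number of edges between $S$ and its complement differs from $\frac12|S|(N-|S|)$ by at most $(0.123+o(1))N^{3/2}$. Moreover, the binary code made of the cuts of the complete graph and of their complements has covering radius at least $\frac12\binom N2-(0.246+o(1))N^{3/2}$.
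\end{cor}

\begin{proof}
Let $A=A_N$. The mean of $Q_A^2$ on the cube is $\binom N2$. After conjugating $A$ by a diagonal sign matrix, we may thus assume that $|Q_A(1,\ldots,1)|\le N$. Take as edges the pairs with $a_{ij}=1$. If $x$ equals $1$ on $S$ and $-1$ elsewhere, the difference in the first assertion is $\frac14(Q_A(1,\ldots,1)-Q_A(x))$. For the second one, the Hamming distance from $(a_{ij})_{i<j}$ to $\pm(x_ix_j)_{i<j}$ is $\frac12\big(\binom N2\mp Q_A(x)\big)$.
\end{proof}

\subsection{Possible improvements of Theorem \ref{thm}}
Our estimates are not sharp. In particular, Lemma \ref{sphere} is uniform in its target vector, so that it yields nothing on a block where the Gaussian part vanishes. It is natural to ask whether the same matrices reach the constant $\sqrt{15}/8$ of the random orthogonal model. We have not proved this.

\section{Preliminaries about randomized Hadamard matrices}\label{prelim}

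\subsection{The construction}
We write $|\cdot|$ for the Euclidean norm and $\avg$ for an arithmetic mean. On $\R^n$, we also use the normalized scalar product $\langle y,y'\rangle=\avg_iy_iy_i'$ and its norm $\|\cdot\|$. A \emph{flat} matrix of order $k$ is an orthogonal matrix with entries $\pm k^{-1/2}$. One exists when $k$ is a power of $2$, and when $k-1$ is a prime congruent to $3$ modulo $4$ \cite{Pa}.

Let $B$ be a power of $2$ and $g=2B+1$. Choose a set $D\subset\Z/g\Z$ of size $B$ which contains exactly one of $e$ and $-e$ for each $e\ne0$, in such a way that
\begin{equation}\label{fourier}
\theta_B:=\max_{k\ne0}\frac1B\Big|\sum_{e\in D}\exp(2\pi i ke/g)\Big|\underset{B\to\infty}{\longrightarrow}0.
\end{equation}
This is possible. Indeed, the real part of each sum is $-1/2$, and for a uniform random choice of $D$, Hoeffding's inequality shows that all the imaginary parts are $O(\sqrt{B\log B})$ with positive probability. Let $G$ be a flat matrix of order $B$, indexed by $D\times D$.

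Let $r$ be an integer with $2^r\ge B$, and let $m_0$ be the order of a flat matrix. Set
$$m_j=2^jm_0,\qquad m=m_r,\qquad n=gm.$$
For $0\le j\le r$, cut $\{1,\ldots,n\}$ into consecutive intervals of length $m_j$, the \emph{blocks of level $j$}. The blocks of level $r$ are called \emph{groups} and are indexed by $\Z/g\Z$. We use the following orthogonal transformations of $\R^n$.
\begin{itemize}
\item $F$ applies a fixed flat matrix of order $m_0$ in each block of level $0$.
\item $P_j$ applies a uniform random signed permutation in each block of level $j$. All these signed permutations, for $0\le j\le r$, are independent.
\item For $j<r$, $T_j$ acts in each block of level $j+1$. It replaces the two halves $(y',y'')$ by $(y'+y'',y'-y'')/\sqrt2$.
\item Index the coordinates of group $c$ by the triples $(c,e,p)$, with $e\in D$ and $1\le p\le m/B$. Then $K$ is given by
$$(Ky)_{(d,f,p)}=\sum_{e\in D}G_{f,e}\,y_{(d-e,e,p)}.$$
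\end{itemize}
Finally, let
$$L_0=F,\qquad L_{j+1}=T_jP_jL_j,\qquad U=KP_rL_r.$$
By induction, $L_j$ is block diagonal, with a flat matrix in each block of level $j$. Hence $U$ is orthogonal and, for $i$ in group $d$ and $i'$ in group $c$,
\begin{equation}\label{entries}
|U_{i,i'}|=\begin{cases}(mB)^{-1/2}&\text{if }d-c\in D,\\0&\text{otherwise.}\end{cases}
\end{equation}

To $x=(x',x'')\in\{-1,1\}^n\times\{-1,1\}^n$ we attach the vectors
$$u=\frac{x'-x''}{\sqrt2},\qquad v=\frac{x'+x''}{\sqrt2}.$$
For each $i$, one of $u_i,v_i$ is zero and the other is $\pm\sqrt2$.

\subsection{Three elementary tools}
For $y\in\R^k$, let $\nu_y=\avg_i\frac12(\delta_{y_i}+\delta_{-y_i})$. Let $\Laws$ be the set of symmetric laws on $\R$ with variance at most $2$. It is weakly compact, and its topology is given by the distance
$$\rho(\nu,\nu')=\int_0^\infty|\hat\nu(s)-\hat\nu'(s)|e^{-s}\,\ud s,\qquad\hat\nu(s)=\int\cos(sy)\,\ud\nu(y).$$
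We denote the Wasserstein distances by $W_1$ and $W_2$. By uniform integrability and compactness, $W_1(\nu,\nu')$ tends to $0$, uniformly on $\Laws$, as $\rho(\nu,\nu')$ tends to $0$.

Next, for numbers $a_i\in[0,2]$, replacing the factors one at a time gives
\begin{equation}\label{prod}
\Big|\prod_i(1-a_i)-e^{-\sum_ia_i}\Big|\le\frac12\sum_ia_i^2.
\end{equation}

Lastly, let $\Phi$ be a function of independent uniform signed permutation matrices having $k$ rows in all. Suppose that $\Phi$ varies by at most $C/k$ when one of these matrices is modified in at most two rows. Then
\begin{equation}\label{azuma}
\operatorname{Var}\Phi\le\frac{C^2}k,\qquad\Pro(\Phi\ge\E\Phi+a)\le\exp\Big(-\frac{a^2k}{2C^2}\Big)\quad(a>0).
\end{equation}
This is Maurey's martingale argument \cite{Ma}. Reveal the rows one by one. The completions of two possible values of a row are in bijection through a change of at most two rows. The martingale increments are thus bounded by $C/k$, and Azuma's inequality applies.

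\subsection{Every vector becomes Gaussian up to a sparse part}
For $w\in\R^k$, set
$$t(w)=|w|^2/k,\qquad\omega(w)=W_2\big(\nu_w,\mathcal N(0,t(w))\big).$$
We write $w_I$ for the restriction of a vector $w$ to a block $I$.

\begin{prop}\label{gauss}
Fix $B$ and $\delta\in(0,1)$. There is $r$, with $2^r\ge B$, such that the following holds with probability tending to one as $m_0\to\infty$. For every $x$, there are a level $j<r$ and a decomposition $L_ju=z+w$ into vectors with disjoint supports, such that $z$ has at most $\delta n$ nonzero entries and
$$\avg_I\omega(w_I)\le\delta,$$
where $I$ runs over the blocks of level $j$.
\end{prop}

\begin{proof}
For a block $I$ of level $j$, let $\nu_I$ be the law $\nu_y$ for $y=(L_ju)_I$. It belongs to $\Laws$, because $|(L_ju)_I|=|u_I|$. Let $\ell_0$ be a large integer and let $\eta=16^{-\ell_0}/\ell_0$.

\emph{Step 1: a long run of typical levels.} Set
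$$\Delta_j=\avg_I\int_0^\infty\big|\hat\nu_I(s)-\hat\nu_{I'}(s/\sqrt2)\,\hat\nu_{I''}(s/\sqrt2)\big|e^{-s}\,\ud s,$$
where $I$ runs over the blocks of level $j+1$ and $I',I''$ are its halves. Fix $x$ and condition on $P_0,\ldots,P_{j-1}$. The product above is the expectation of $\hat\nu_I(s)$. Modifying two rows of $P_j$ changes at most four entries of $L_{j+1}u$, so \eqref{azuma} applies with $C=8$, both to $\hat\nu_I(s)$ and to $\Delta_j$. We get $\E\Delta_j\le8/\sqrt{m_0}$ and then, for large $m_0$,
$$\Pro(\Delta_j>\eta\mid P_0,\ldots,P_{j-1})\le e^{-\eta^2n/512}.$$
Take $r=2\ell_0R+1$, and cut $\{0,\ldots,r-2\}$ into $R$ runs of $2\ell_0$ consecutive levels. The probability that every run contains a level with $\Delta_j>\eta$ is at most $(2\ell_0e^{-\eta^2n/512})^R$. This is $o(4^{-n})$ if $R\ge1024/\eta^2$. So with probability tending to one, every $x$ has a run, starting at some level $j_0$, along which $\Delta_j\le\eta$.

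\emph{Step 2: a Gaussian level.} Let $y=L_{j_0}u$ and $\ell\le2\ell_0$. In this step, $I$ runs over the blocks of level $j_0+\ell$, and $J$ over those of level $j_0$. The numbers
$$d_\ell=\avg_I\int_0^\infty\Big|\hat\nu_I(s)-\prod_{J\subset I}\hat\nu_J(2^{-\ell/2}s)\Big|e^{-s}\,\ud s$$
satisfy $d_0=0$ and $d_{\ell+1}\le\eta+2\sqrt2\,d_\ell$. Hence $d_\ell\le4^\ell\eta\le1/\ell_0$. Put
$$p_\ell(s,a)=2^\ell\big(1-\cos(2^{-\ell/2}sa)\big),\qquad\psi_I(s)=\avg_{i\in I}p_\ell(s,y_i).$$
Then $\psi_I(s)=\sum_{J\subset I}(1-\hat\nu_J(2^{-\ell/2}s))$, and each term of this sum is at most $2^{-\ell}s^2$. By \eqref{prod}, the product in $d_\ell$ is within $2^{-\ell}s^4$ of $e^{-\psi_I(s)}$.

Taylor's formula and the bound $|\cos|\le1$ give, for $a\neq0$ and an absolute constant $C$,
$$|p_\ell(s,a)-s^2p_\ell(1,a)|\le C(1+s^4)\,a^2\min(2^{-\ell}a^2,2^\ell a^{-2}).$$
The sum of these minima over all $\ell$ is at most $4$, and $\|y\|^2\le2$. So for some $\ell\in[\ell_0,2\ell_0]$,
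$$\avg_I\int_0^\infty|\psi_I(s)-s^2\psi_I(1)|e^{-s}\,\ud s=O(1/\ell_0).$$
At the level $j=j_0+\ell<r$, we have obtained
\begin{equation}\label{close}
\avg_I\rho\big(\nu_I,\mathcal N(0,2\psi_I(1))\big)=O(1/\ell_0),
\end{equation}
with an absolute constant and with $2\psi_I(1)\le2$.

\emph{Step 3: truncation.} Choose $a>0$ so large that every centred Gaussian variable $\xi$ of variance at most $2$ satisfies $\Pro(|\xi|>a)<\delta/4$ and $\E[\xi^2;|\xi|>a]<(\delta/8)^2$. The laws of these variables form a compact set and have no atom at $\pm a$. Hence there is $\eta_1>0$, depending only on $\delta$, with the following property. If the law of a variable $\xi'$ lies in $\Laws$ and is within $\rho$-distance $\eta_1$ of one of these Gaussian laws, then $\Pro(|\xi'|>a)\le\delta/2$, and the law of $\xi'\mathbf 1_{|\xi'|\le a}$ is within $W_2$-distance $\delta/4$ of that Gaussian law.

Take $\ell_0$ so large that the left side of \eqref{close} is at most $\eta_1\delta/6$. The property then applies to all the blocks except a fraction at most $\delta/6$. Let $z$ consist of the entries of $L_ju$ with modulus larger than $a$, and $w$ of the others. Then $z$ has at most $(\delta/2+\delta/6)n$ nonzero entries. The standard deviations of two centred laws differ by at most their $W_2$-distance, so $\omega(w_I)\le\delta/2$ on the non-exceptional blocks. On the others, $\omega(w_I)\le3$. This gives the result.
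\end{proof}

\subsection{The last step produces an infinitely divisible field}
Call $y\in\R^n$ \emph{admissible} if $|y_I|^2\le2m$ for each group $I$. The maps $F$, $P_j$ and $T_j$ preserve this property.

\begin{prop}\label{field}
Let $\eps>0$. If $B$ is large enough, depending on $\eps$ only, then for every admissible $y$ there is a square integrable real random variable $\zeta$ with the two following properties. Firstly,
\begin{equation}\label{cos}
\E\cos(s\zeta)\ge\exp(-\|y\|^2s^2/2)\qquad(s\in\R).
\end{equation}
Secondly, for all $3$-Lipschitz functions $f_1,\ldots,f_n$, the vector $h=KP_ry$ satisfies
$$\Pro\Big(\avg_if_i(h_i)>\avg_i\E f_i(\zeta)+16\eps\Big)\le\exp\Big(-\frac{\eps^4n}{288B^2}\Big).$$
\end{prop}

\begin{proof}
For each group $c$, let $\psi_c(s)=B\avg_{i\in c}\big(1-\cos(sy_i/\sqrt B)\big)\in[0,s^2]$, and let $\bar\psi=\avg_c\psi_c$. Take for $\zeta$ a compound Poisson variable with characteristic function $e^{-\bar\psi}$. Its variance is $\|y\|^2\le2$, and \eqref{cos} follows from $1-\cos a\le a^2/2$.

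For $i$ in group $d$, the variable $h_i$ is a sum of $B$ independent terms, one from each group $d-e$, $e\in D$. Its law $\pi_d\in\Laws$ has characteristic function
$$\prod_{e\in D}\big(1-\psi_{d-e}(s)/B\big).$$
By \eqref{prod}, this is within $s^4/(2B)$ of $\exp(-\avg_{e\in D}\psi_{d-e}(s))$. By \eqref{fourier} and Parseval's identity,
$$\avg_d\Big|\avg_{e\in D}\psi_{d-e}(s)-\bar\psi(s)\Big|\le\theta_Bs^2.$$
Thus the mean $\rho$-distance from $\pi_d$ to the law of $\zeta$ is at most $12/B+2\theta_B$. For large $B$, the mean $W_1$-distance is therefore at most $\eps$, so that $\avg_i\E f_i(h_i)\le\avg_i\E f_i(\zeta)+3\eps$.

Now project each $h_i$ onto $[-1/\eps,1/\eps]$. This changes $\avg_if_i(h_i)$, and hence also its expectation, by at most $3\eps\|h\|^2\le6\eps$. Modifying two rows of $P_r$ affects at most $2B$ entries of $h$. So \eqref{azuma} applies to the truncated mean with $C=12B/\eps$, and we take $a=\eps$ there.
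\end{proof}

\section{Proof of Theorem \ref{thm}}\label{proof}

\subsection{Preliminaries}
From now on,
$$q=0.984,\qquad\la=\frac{13}2,\qquad\gamma=\frac35,\qquad c(t)=\begin{cases}\la t&\text{if }0\le t\le\frac1{13},\\[2pt]\frac12+\frac12\log(13t)&\text{if }\frac1{13}\le t\le2.\end{cases}$$
The function $c$ is concave and smaller than $\la$, and
\begin{equation}\label{cvar}
e^{-c(t)}=\max_{0\le d\le1}\sqrt d\,e^{-\la td}.
\end{equation}
We write $\Ent(p)=-p\log p-(1-p)\log(1-p)$.

\begin{lem}\label{sphere}
Let $P$ be a uniform signed permutation of $\R^k$. As $k\to\infty$, uniformly in $w,\xi\in\R^k$ with $t(w)\le2$,
$$\E\exp(-\la|Pw-\xi|^2)\le\exp\big\{k\big(-c(t(w))+2\la\omega(w)+o(1)\big)\big\}.$$
\end{lem}

\begin{proof}
Let $t=t(w)$. We may suppose that $t>0$ and $w_1\ge\cdots\ge w_k\ge0$. Let $\Theta$ be a standard Gaussian vector rescaled to have norm $\sqrt{tk}$. Write $\Theta=P\Theta^*$, where $\Theta^*$ is the decreasing rearrangement of the moduli of its entries. Then $P$ is uniform and independent of $\Theta^*$. By the law of large numbers,
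$$k^{-1/2}|Pw-\Theta|=k^{-1/2}|w-\Theta^*|=W_2(\nu_w,\nu_\Theta)\le\omega(w)+o(1)$$
on an event of probability at least $1/2$ which depends only on $\Theta^*$. Since $a\mapsto\min(a^2,1)$ is $2$-Lipschitz, we obtain
$$\E e^{-\la|Pw-\xi|^2}\le2e^{2\la k(\omega(w)+o(1))}\big(e^{-\la k}+\E e^{-\la|\Theta-\xi|^2}\big).$$
Take a unit vector spanning a line which contains $\xi$, and let $a$ be the cosine of its angle with $\Theta$. Then $|\Theta-\xi|^2\ge tk(1-a^2)$, and the density of $a$ is at most $\sqrt k\,(1-a^2)^{(k-3)/2}$. By \eqref{cvar}, the last expectation is at most $2\sqrt k\,e^{-(k-3)c(t)}$.
\end{proof}

\begin{lem}\label{entropy}
Let $X$ be a random variable with values in $\{0,\pm\sqrt2\}$, let $X'$ be a real random variable with finitely many values, and let $t'=\E(X-X')^2$. For every $t\in[0,\E X^2]$, the conditional Shannon entropy satisfies
$$H(X\mid X')\le c(t)-\gamma t+0.002+6(t'-t)_+.$$
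\end{lem}

\begin{proof}
For $s>0$, Poisson's summation formula shows that $\sum_{k\in\Z}e^{-s(\sqrt2k-a)^2}$ is maximal at $a=0$. Gibbs' inequality thus gives
\begin{equation}\label{gibbs}
H(X\mid X')\le st'+\log\sum_{k\in\Z}e^{-2sk^2}.
\end{equation}
For $t\le\frac1{13}$, take $s=\la-\gamma=5.9$. The logarithm is then below $0.001$, which settles this case.

The concave function $c(t)-\gamma t$ exceeds $0.45$, $1.13$ and $1.12$ at the points $\frac1{13}$, $\frac12$ and $\frac43$ respectively. On $[\frac1{13},\frac12]$, it is therefore larger than $t+\frac14$, while \eqref{gibbs} with $s=1$ gives $H(X\mid X')\le t'+\frac14$. On $[\frac12,\frac43]$, it is larger than $\log3$.

Let finally $t\ge\frac43$. The number $p=\Pro(X\ne0)$ is at least $t/2\ge2/3$. We have $H(X)\le\Ent(p)+p\log2$, and the right side decreases on $[\frac23,1]$. So it is enough to bound
$$\varphi(t)=\Ent(t/2)+\frac t2\log2+\gamma t-c(t).$$
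On $[\frac43,2)$ we have $\varphi''(t)=-\frac1{t(2-t)}+\frac1{2t^2}<0$. Moreover, $\varphi(1.55)<-0.001$ and $0<\varphi'(1.55)<0.006$. Hence $\varphi\le-0.001+0.45\times0.006<0.002$.
\end{proof}

\begin{lem}\label{logcosh}
Let $\zeta$ be a real random variable such that $\E\cos(s\zeta)\ge e^{-as^2/2}$ for all $s$, with $a\ge0$. Then for every $\chi>0$,
$$2\,\E\log\cosh\zeta\le\frac a\chi+\chi-1-\log\chi.$$
\end{lem}

\begin{proof}
Let $\xi$ be a standard Gaussian variable and $\phi(a)=2\,\E\log\cosh(\sqrt a\,\xi)$. The classical formula
$$\log\cosh y=\int_0^\infty\frac{1-\cos(sy)}{s\sinh(\pi s/2)}\,\ud s$$
shows that $2\,\E\log\cosh\zeta\le\phi(a)$. By Gaussian integration by parts, $\phi'(a)=\E\cosh^{-2}(\sqrt a\,\xi)$. By the Cauchy--Schwarz inequality,
$$1-\phi'(a)=\E\tanh^2(\sqrt a\,\xi)\ge\big(\E[\xi\tanh(\sqrt a\,\xi)]\big)^2=a\phi'(a)^2.$$
So $\phi'(a)$ is at most the positive root $p(a)$ of $ap^2+p=1$. On the other hand, the right side in the statement is minimal at $\chi=1/p(a)$. As a function of $a$, this minimum vanishes at $0$ and has derivative $p(a)$. It is therefore at least $\phi(a)$.
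\end{proof}

\begin{lem}\label{numeric}
For $\sigma\in[0.82,1.18]$, set $\chi(\sigma)=\dfrac{2\gamma\la q^2}{(\la-\gamma)\sigma^2}$ and
$$\Xi(\sigma)=(\la-\gamma)(2-\sigma)-\frac{\la q^2}\sigma+\Big(1+\frac\sigma2\Big)\log2-\Ent\Big(\frac\sigma2\Big)+\chi(\sigma)-1-\log\chi(\sigma).$$
Then $\Xi(\sigma)\le-0.009$.
\end{lem}

\begin{proof}
We have $\la q^2=6.293664$ and $\sigma^2\chi(\sigma)=1.28006\ldots$ Thus, on the given interval,
$$\sigma^2\Xi''(\sigma)=\Big(6\chi(\sigma)-\frac{2\la q^2}\sigma\Big)+\Big(\frac\sigma{2-\sigma}-2\Big)<0,$$
both brackets being negative. So $\Xi$ lies below its tangents. We have
$$\Xi'(\sigma)=-5.9+\frac{\la q^2}{\sigma^2}+\frac12\log\frac{2\sigma}{2-\sigma}-\frac{2(\chi(\sigma)-1)}\sigma,$$
and direct evaluation gives $\Xi(1.03)=-0.0111\ldots$ and $\Xi'(1.03)=0.0078\ldots$ Hence $\Xi\le-0.011+0.15\times0.008<-0.009$.
\end{proof}

\subsection{Reduction to an estimate on $U$}

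\begin{prop}\label{key}
For every large enough power of two $B$, there is $r$ such that, as $m_0\to\infty$,
$$\Pro\Big(\max_x\,\langle Uu,v\rangle\ge q\Big)\longrightarrow0.$$
\end{prop}

Let us deduce Theorem \ref{thm} from this. Fix a realization of $U$ for which the maximum is less than $q$. The set of pairs $(u,v)$ is invariant under $(u,v)\mapsto(u,-v)$, so $|\langle Uu,v\rangle|\le q$ for all $x$. Consider the following form in $N=2n$ variables:
$$Q(x)=\sqrt{mB}\sum_{i,i'}U_{i,i'}(x'_i+x''_i)(x'_{i'}-x''_{i'})=\sqrt{mB}\,N\langle Uu,v\rangle.$$
Since $N=2m(2B+1)\ge4mB$, we have $|Q|\le\frac q2N^{3/2}=0.492N^{3/2}$ on the cube. For real $x$ we have $|Q(x)|\le\sqrt{mB}\,|x|^2$, so the symmetric matrix of the coefficients of $Q$ has norm at most $2\sqrt{mB}\le\sqrt N$.

By \eqref{entries} and the choice of $D$, the product of two variables from distinct groups has coefficient $\pm1$ in $Q$, and no other monomial occurs. It remains to fill the $g$ diagonal blocks, of size $2m$. For each of them, take a principal submatrix of a Sylvester matrix of order less than $4m$, and delete its diagonal. This Seidel matrix has norm at most $3\sqrt{2m}=3\sqrt{N/g}$. We obtain a Seidel matrix $A$ with
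$$\|A\|_{\op}\le\Big(1+\frac3{\sqrt g}\Big)\sqrt N,\qquad\max_x|Q_A(x)|\le\Big(0.492+\frac3{2\sqrt g}\Big)N^{3/2}.$$

Neither quantity increases when we pass to a principal submatrix (for the second one, average over the deleted variables). By Paley's construction and the prime number theorem in arithmetic progressions, the ratio of consecutive possible values of $m_0$ tends to $1$. So these bounds hold for all $N$, up to a factor $1+o(1)$. Letting $B$ tend to infinity slowly with $N$, and recalling that $\|A\|_{\op}\ge\sqrt{N-1}$, we get the theorem.

\subsection{Notation for the proof of Proposition \ref{key}}
Let $\eps\in(0,1/2)$ be a small absolute constant, to be fixed at the end. All constants implied in $O(\eps)$ are absolute. Take any $B$ for which Proposition \ref{field} holds.

For $\delta\in(0,\eps)$, consider the admissible vectors with at most $\delta n$ nonzero entries. By the usual volume bound, this set contains an $\eps$-net $\Net$ for $\|\cdot\|$ with
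$$|\Net|\le e^{n\Ent(\delta)}(1+3/\eps)^{\delta n}.$$
Choose $\delta$ so small that
\begin{equation}\label{net}
|\Net|^2\le\exp\Big(\frac{\eps^4n}{600B^2}\Big).
\end{equation}
Then take $r$ as in Proposition \ref{gauss}. From now on, only $m_0$ varies.

When the decomposition of Proposition \ref{gauss} exists for $x$, let $j(x)$ be the first level where it does. Select one such decomposition $z+w$, and a point $z_1\in\Net$ with $\|z-z_1\|\le\eps$, by fixed rules. Since $r$ is fixed, it suffices to prove that for each $j<r$,
\begin{equation}\label{goal}
\Pro\big(\text{there is $x$ with $j(x)=j$ and }\langle Uu,v\rangle\ge q\big)\longrightarrow0.
\end{equation}

So we fix $j$, and $I$ now runs over the blocks of level $j$. Write $U=VP_jL_j$, where the orthogonal matrix $V$ depends only on $P_{j+1},\ldots,P_r$. Let $\Pro_j$ denote the probability conditionally on all the signed permutations except those of $P_j$. Under $\Pro_j$, the matrices $L_j$ and $V$, the set of $x$ with $j(x)=j$, and the corresponding vectors $z,w,z_1$ are deterministic.

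For such an $x$, put
$$\sigma=\|v\|^2=2-\|u\|^2,\qquad t_I=t(w_I).$$
If $\langle Uu,v\rangle\ge q$, then $\sigma(2-\sigma)\ge q^2$. We therefore consider only vectors $x$ with $\sigma\in[0.82,1.18]$, and we set
$$\alpha=\frac\sigma2,\qquad b=\frac q\sigma,\qquad\beta=\frac\gamma\la,\qquad\kappa=2\gamma b.$$
Note that $\alpha$ is the proportion of nonzero entries of $v$.

Let $\tilde z$ be obtained from $L_j^{-1}z_1$ by projecting each entry onto $[-\sqrt2,\sqrt2]$ and rounding it to $\eps\Z$. The \emph{class} of a coordinate $i$ is the pair made of its block $I$ and of $\tilde z_i$. The classes depend only on $L_j$ and $z_1$, and their number is bounded as $m_0\to\infty$. The \emph{type} of $x$ records how many times $u$ takes each of its three values in each class. For a given $z_1$, there are $n^{O(1)}$ types, and the type determines $\sigma$. Finally, let $H(x)$ be the conditional entropy of $u_i$ given the class of $i$, for a uniform random $i$.

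\subsection{Proof of Proposition \ref{key}: a) The probability for a single vector}
The vector $P_jz$ is within distance $\eps$ of some $z_2\in\Net$. Fix $z_2$ and set
$$h=Vz_2,\qquad\mu=\|h\|^2,\qquad\mathcal E(x,z_2)=\big\{\|P_jz-z_2\|\le\eps,\ \langle Uu,v\rangle\ge q\big\}.$$
Suppose that this event occurs. Since $z$ and $w$ are orthogonal, we have
\begin{equation}\label{mass}
\langle Uu,h\rangle=\mu+O(\eps),\qquad\avg_It_I=2-\sigma-\mu+O(\eps).
\end{equation}
We also have $\|Uu-bv\|^2\le2-\sigma-q^2/\sigma$.

The vector $\xi=V^{-1}(bv-(1-\beta)h)$ does not depend on $P_j$, and $V(P_jw-\xi)$ is within distance $\eps$ of $Uu-bv-\beta h$. Expanding the square and using $2\la\beta b=\kappa$, we get
$$\la\|P_jw-\xi\|^2\le\Lambda+O(\eps),$$
where
$$\Lambda=\la\Big(2-\sigma-\frac{q^2}\sigma\Big)-\la(2\beta-\beta^2)\mu+\kappa\langle v,h\rangle.$$
Apply Markov's inequality, then Lemma \ref{sphere} in each block. As $\avg_I\omega(w_I)\le\eps$, we obtain, for large $m_0$,
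\begin{equation}\label{single0}
\Pro_j(\mathcal E(x,z_2))\le\exp\Big\{n\Big(\Lambda-\avg_Ic(t_I)+O(\eps)\Big)\Big\}.
\end{equation}

Let us compare $c(t_I)$ with the entropy. The matrix $L_j$ is orthogonal on each block, so
$$t_I=\avg_{i\in I}\big(u_i-(L_j^{-1}z)_i\big)^2\qquad\text{and}\qquad t_I\le\avg_{i\in I}u_i^2.$$
Let $t'_I=\avg_{i\in I}(u_i-\tilde z_i)^2$. Projecting onto $[-\sqrt2,\sqrt2]$ does not increase the distance to $u_i$. Hence
$$\sqrt{t'_I}\le\sqrt{t_I}+m_j^{-1/2}|(z-z_1)_I|+\eps,$$
and so $\avg_I(t'_I-t_I)_+=O(\eps)$. Lemma \ref{entropy}, applied in each block, and \eqref{mass} now give
$$H(x)\le\avg_Ic(t_I)-\gamma(2-\sigma-\mu)+0.002+O(\eps).$$
We insert this in \eqref{single0}, and observe that
$$\gamma-\la(2\beta-\beta^2)=-\frac{\gamma(\la-\gamma)}\la=-\frac{\kappa^2}{2\chi(\sigma)}.$$
The result is the following bound, which holds trivially if the event is empty:
\begin{equation}\label{single}
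\begin{split}
\Pro_j(\mathcal E(x,z_2))\le{}&\exp\big\{n\big(\kappa\langle v,h\rangle-H(x)\big)\big\}\\
&\times\exp\Big\{n\Big((\la-\gamma)(2-\sigma)-\frac{\la q^2}\sigma-\frac{\kappa^2\mu}{2\chi(\sigma)}+0.002+O(\eps)\Big)\Big\}.
\end{split}
\end{equation}

\subsection{Proof of Proposition \ref{key}: b) Summation over the cube}
Fix $z_1,z_2\in\Net$ and a type with $\sigma\in[0.82,1.18]$. The second factor of \eqref{single} is then fixed. Let $S$ be the sum of the first factor over the vectors $x$ with this $z_1$ and this type.

Consider the following product law on pairs $(u,v)$. Each $u_i$ is drawn according to the frequencies which the type prescribes in the class of $i$. If $u_i=0$, then $v_i$ is uniform on $\{\pm\sqrt2\}$, and otherwise $v_i=0$. Under this law, each $x$ of the given type has probability $e^{-nH(x)}2^{-\alpha n}$.

Let $\alpha_i$ be the probability that $u_i=0$, so that $\avg_i\alpha_i=\alpha$, and let $\tau=(1-\alpha)/\alpha$. Each $v$ of the given type has exactly $\alpha n$ nonzero entries. Giving the weight $\tau$ to each nonzero entry, we get
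\begin{equation}\label{sum}
S\le(2/\tau)^{\alpha n}\exp\Big(\sum_if_i(h_i)\Big),\qquad f_i(a)=\log\big(1-\alpha_i+\alpha_i\tau\cosh(\sqrt2\kappa a)\big).
\end{equation}

The functions $f_i$ are $3$-Lipschitz, since $\sqrt2\kappa<3$, and they do not depend on $P_r$. Moreover, $h=KP_ry$ for an admissible vector $y$ which does not depend on $P_r$, with $\|y\|^2=\mu$. We may therefore apply Proposition \ref{field} conditionally on $P_0,\ldots,P_{r-1}$. By \eqref{net} and a union bound, there is an event $\mathcal G$, of probability tending to one, on which
$$\avg_if_i(h_i)\le\avg_i\E f_i(\zeta)+16\eps$$
for all $z_1$, all $z_2$ and all types at once. Here $\zeta$ is the variable attached to $y$. None of the objects in this inequality involves $P_j$, so $\mathcal G$ does not depend on $P_j$.

By concavity of the logarithm, and since $\alpha\tau=1-\alpha$,
$$\avg_if_i(a)\le\log\big((1-\alpha)(1+\cosh(\sqrt2\kappa a))\big)=\log(2(1-\alpha))+2\log\cosh(\kappa a/\sqrt2).$$
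By \eqref{cos}, Lemma \ref{logcosh} applies to $\kappa\zeta/\sqrt2$, with $a=\kappa^2\mu/2$ and $\chi=\chi(\sigma)$. Since $\log(1-\alpha)-\alpha\log\tau=-\Ent(\alpha)$, the bound \eqref{sum} becomes, on $\mathcal G$,
$$\frac1n\log S\le(1+\alpha)\log2-\Ent(\alpha)+\frac{\kappa^2\mu}{2\chi(\sigma)}+\chi(\sigma)-1-\log\chi(\sigma)+16\eps.$$

When we multiply $S$ by the second factor of \eqref{single}, the terms in $\mu$ cancel. The product is at most
$$\exp\big\{n\big(\Xi(\sigma)+0.002+O(\eps)\big)\big\}.$$
Let us sum over $z_1$, $z_2$ and the types. By \eqref{net} and Lemma \ref{numeric}, on $\mathcal G$ and for large $m_0$,
$$\Pro_j\big(\text{there is $x$ with $j(x)=j$ and }\langle Uu,v\rangle\ge q\big)\le\exp\big\{n\big(-0.007+O(\eps)\big)\big\}.$$
The implied constant is absolute, so $\eps$ can be chosen at the outset to make this exponent at most $-0.005n$. As $\Pro(\mathcal G)$ tends to one, \eqref{goal} follows. This proves Proposition \ref{key}, and with it Theorem \ref{thm}. \qed

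\end{document}
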